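\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\def\hull{\mathop{\rm hull}\nolimits}
\def\sp{\mathop{\rm sp}\nolimits}
\def\st{{\sc Stretch}}
\def\tw{{\sc Twang}}
\def\fm{{\sc ForwardMove}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.93\linewidth}
\centerline{#1}\vspace{1mm}\hrule\vspace{2mm}\small #2
\end{minipage}}\end{center}}

\title{Connecting Polygonizations in Linearly Many\\ Stretch-and-Twang Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Damian, Flatland, O'Rourke and Ramaswami connected the
polygonizations of a planar set of $n$ points by $O(n^2)$ moves, each built
from ``stretches'' and ``twangs''. We show that $6k$ moves suffice, where $k$
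is the number of points interior to the convex hull, and that $k-1$ can be
necessary for every $k\le n/2$. The worst-case diameter of the space of
polygonizations is therefore $\Theta(n)$. We also show that the longest twang
cascade, previously known to have length between $\Omega(n^2)$ and $O(n^n)$,
has length $\Theta(n^3)$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, not all on one line. A
\emph{polygonization} of $S$ is a simple polygon whose vertex set is $S$.
A point of $S$ is a \emph{boundary point} if it lies on the boundary of the
convex hull $\hull(S)$, and an \emph{interior point} otherwise. Throughout,
$k$ is the number of interior points. Collinear triples are allowed.

With random polygon generation in mind, Damian, Flatland, O'Rourke and
Ramaswami~\cite{dfor} introduced two operations, the \emph{stretch} and the
\emph{twang}, that treat the polygon as an elastic band. The band may touch
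itself along the way, but it never crosses itself.

\begin{definition}[\cite{dfor}]
A \emph{polygonal wrap} of $S$ is a closed polygonal curve with vertices in
$S$ that visits every point of $S$ and can be made simple by an arbitrarily
small perturbation. Each visit to a point is an \emph{occurrence} of it. A
point with two or more occurrences is in \emph{double contact}.
\end{definition}

A \emph{forward move} stretches one edge of a polygonization to a vertex and
then removes all double contacts by a \emph{cascade} of twangs. A
\emph{reverse move} undoes a forward move. The main theorem of~\cite{dfor} is
that any two polygonizations of $S$ are joined by $O(n^2)$ moves. Its authors
ask whether fewer moves suffice. Their chief open question concerns the length
of a cascade, which they place between $\Omega(n^2)$ and $O(n^n)$. We know of
no later improvement of these bounds.

We determine both quantities up to constant factors. Our main result
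(Theorem~\ref{thm:diameter}) is that $6k$ moves always suffice, and that $k-1$
moves are sometimes needed whenever $k\le n/2$. So the worst-case diameter is
$\Theta(n)$. Our second result (Theorem~\ref{thm:cascade}) is that the longest
cascade has $\Theta(n^3)$ twangs. The cubic upper bound even covers all the
cascades of our transformation together, so the transformation can be computed
in polynomial time. The upper bounds hold for every point set and every order
of twangs. The lower bounds hold in general position. We do not settle another
question of~\cite{dfor}, whether reverse moves can be dispensed with.

Several of our tools come from earlier work. The algorithm of~\cite{dfor}
empties the pockets of the polygon one at a time, and may move a point once per
pocket. We instead make the polygon monotone first, by two sweeps modeled on
the regularization of Lee and Preparata~\cite{lp}, and only then apply the
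hull-nesting argument of~\cite{dfor}. Monotone polygons are also among the
special classes that Hernando, Houle and Hurtado~\cite{hhh} connect by
exchanges of constantly many edges. Our upper bound on cascades uses the
line-crossing potential with which van Leeuwen and Schoone~\cite{ls} bounded
the number of flips that untangle a tour. For that problem a gap between $n^2$
and $n^3$ remains~\cite{fgr}. Geometrically, a twang is a vertex release in the
sense of Avvakumov and Nivasch~\cite{an}, whose curve-shortening process never
increases crossing numbers. Our long cascade uses the pinwheel from the
quadratic example of~\cite{dfor} to drive a new oscillating gadget.

Section~\ref{sec:moves} recalls the moves and bounds the cascades.
Sections~\ref{sec:cusps} and~\ref{sec:canonical} bring any polygonization to a
canonical form, and Section~\ref{sec:diameter} determines the diameter.
Section~\ref{sec:open} lists open problems. The long cascade is constructed in
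the Appendix.

\subsection{Chains and Canonical Polygonization}

A polygonization visits the boundary points in their order around the hull.
They cut it into paths, which we call \emph{chains}. A chain with more than one
edge bounds a \emph{pocket}, together with the segment that joins its ends, the
\emph{lid} of the pocket.

In Sections~\ref{sec:cusps} and~\ref{sec:canonical} we rotate the plane so that
no two points of $S$ lie on a vertical line. A path is \emph{monotone} if it
meets each vertical line at most once. A polygonization is \emph{monotone} if
it consists of two monotone paths, an \emph{upper} and a \emph{lower} one, from
the leftmost point to the rightmost. The \emph{canonical polygonization} $P_c$
is the monotone one whose upper path runs along the upper hull. Its lower path
visits all remaining points from left to right.

\section{Polygonal Transformations}\label{sec:moves}

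All the operations in this section are those of~\cite{dfor}. We write
$\triangle abc$ for the closed triangle with corners $a,b,c$. We regard a wrap
as coming with its perturbation, which decides the side-by-side order of
overlapping edges. No edge of our wraps will have a point of $S$ in its
relative interior.

\subsection{Stretches and Twangs}

For noncollinear $a,b,c$ with $a,c\in S$, take the convex hull of
$(S\cap\triangle abc)\setminus\{b\}$. Let $\sp(abc)$ be the part of its
boundary that faces $b$. This is a convex path from $a$ to $c$, and every point
of $S$ on it counts as a vertex.

\paragraph{\tw.}
Let $a,b,c$ be consecutive on a wrap. Suppose that $b$ is in double contact,
that the wrap does not go straight through this occurrence of $b$, and that no
other occurrence of $b$ is \emph{nested} in the convex angle $abc$. Then
\tw$(abc)$ replaces $abc$ by $\sp(abc)$. If $a=c$, the occurrence is a
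\emph{hairpin}, and $aba$ is replaced by $a$.

A twang slides the curve across a region whose interior contains no point of
$S$ and no other part of the wrap. So it preserves the side-by-side order of
the pieces of the curve. At each inner vertex of $\sp(abc)$, all earlier
occurrences are nested in the new one.

\paragraph{\st.}
Let $x$ be a point in the relative interior of an edge $e=ab$ of a
polygonization $P$. Suppose that a vertex $v$ \emph{sees} $x$, meaning that the
segment $vx$ meets $P$ only at its ends. Then \st$(e,v)$ replaces $e$ by
$\sp(axv)$ followed by $\sp(vxb)$. (In~\cite{dfor} the same wrap is produced
with the help of two temporary vertices next to $x$.)

\subsection{Twang Cascades}

\algbox{\fm$(P,e,v)$}{
Requirements: $P$ is a polygonization containing the path $uvw$; the points
$u,v,w$ are not collinear; $v$ sees a point $x$ of $e$; and the segment $vx$
leaves $v$ outside the convex angle $uvw$.\\[1mm]
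1. \st$(e,v)$.\\
2. \tw$(uvw)$.\\
3. (\emph{Cascade.}) While some point is in double contact, perform any
available twang.}

A cascade cannot get stuck. If some occurrence of a point in double contact is
not straight, then an innermost such occurrence can be twanged. Otherwise two
straight occurrences of one point overlap. Following the overlapping edges in
each direction, we meet only straight occurrences until the two edges join at a
hairpin. The whole wrap would then lie on a line.

A \emph{reverse move} is a forward move run backward; it too can be carried out
by stretches and twangs~\cite{dfor}. The \emph{polygonization space} of $S$ is
the graph in which two polygonizations are adjacent if a move takes one to the
other.

We first show that boundary points are normally left alone.

\begin{lemma}\label{lem:empty}
Let $a,b,c$ be consecutive on a wrap in which no boundary point is in double
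contact. If $b$ is an interior point and the segment $ac$ lies on the boundary
of $\hull(S)$, then $\triangle abc$ contains no other point of $S$.
\end{lemma}
\begin{proof}
The path $abc$ cuts $\hull(S)$ into the triangle and an outer part. The rest of
the wrap runs from $c$ to $a$. It does not cross $abc$, and it does not return
to $a$ or $c$ on the way, so it stays in one of the two parts. It visits a
corner of the hull off the line $ac$, so it stays in the outer part. Any
further point of $S$ in the triangle would be left unvisited.
\end{proof}

\begin{lemma}\label{lem:boundary}
If $v$ is an interior point, then no boundary point is in double contact at any
time during \fm$(P,e,v)$. In particular, only interior points are twanged.
\end{lemma}
\begin{proof}
Let $e=ab$. The triangle $\triangle abv$ meets the boundary of the hull only
within $e$, so the stretch picks up no boundary point. By induction, each later
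twang takes place at an interior point. Its triangle can contain a boundary
point other than its corners only if its base lies on the boundary of the hull.
Lemma~\ref{lem:empty} then says that it contains none.
\end{proof}

The next lemma shows in particular that every cascade terminates.

\begin{lemma}\label{lem:lines}
Any $j$ consecutive forward moves contain at most $(n/2+2j)\binom n2$ twangs in
total.
\end{lemma}
\begin{proof}
There are at most $\binom n2$ ways to split $S$ into two nonempty parts by a
line that avoids $S$. Let $\mathcal L$ contain one line for each split. For a
wrap $W$, let $\Phi(W)$ count the crossings between edges of $W$, taken with
multiplicity, and lines of $\mathcal L$. A polygonization has
$\Phi\le n|\mathcal L|$. A stretch inserts two convex paths, so it adds at most
$4|\mathcal L|$ to $\Phi$.

Consider \tw$(abc)$ and a line of $\mathcal L$. The new path crosses the line
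at most twice, and with the same parity as $abc$ does. It misses the line if
$abc$ does, because it lies in $\triangle abc$. So no line gains crossings.
Since $b$ is a corner of the triangle, some line of $\mathcal L$ separates $b$
from $(S\cap\triangle abc)\setminus\{b\}$. That line loses two crossings. Thus
each twang lowers $\Phi$ by at least $2$, and $\Phi$ is never negative.
\end{proof}

Lemma~\ref{lem:long} in the Appendix gives a matching example. Together the two
lemmas yield:

\begin{theorem}\label{thm:cascade}
The maximum number of twangs in the cascade of a forward move, over all sets of
$n$ points and all orders of twangs, is $\Theta(n^3)$. The lower bound holds
for points in general position.
\end{theorem}

\section{Cusp Reduction Algorithm}\label{sec:cusps}

An occurrence on a wrap is a \emph{left cusp} if both of its neighbors lie to
its right, and a \emph{right cusp} if both lie to its left. A cusp is
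\emph{interior} if it is at an interior point. We remove the interior cusps in
two sweeps.

\algbox{{\sc Cusp Reduction}$(P)$ Algorithm}{
1. While $P$ has an interior left cusp:\\
\hspace*{8mm}let $v$ be the leftmost one, and let $e$ be an edge that $v$ sees
vertically;\\
\hspace*{8mm}$P\leftarrow{}$\fm$(P,e,v)$.\\
2. While $P$ has an interior right cusp:\\
\hspace*{8mm}let $v$ be the rightmost one, and let $e$ be an edge that $v$ sees
vertically;\\
\hspace*{8mm}$P\leftarrow{}$\fm$(P,e,v)$.}

These moves are legal. The polygon has vertices on both sides of the vertical
line through $v$, so it crosses that line. It does not cross at the cusp $v$,
which is the only point of $S$ on the line. Hence $v$ sees a point $x$ in the
relative interior of an edge, directly above or below $v$. The two edges at $v$
lie on one side of the line. So they are not collinear, and $vx$ is outside
their convex angle.

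We have no control over the cascades, but two lemmas show that they cannot undo
our progress.

\begin{lemma}\label{lem:vertical}
A stretch in which $vx$ is vertical creates no cusp.
\end{lemma}
\begin{proof}
Let $e=ab$ with $a$ to the left of $b$. Among the points of $S$ in
$\triangle axv$, the leftmost is $a$ and the rightmost is $v$. So $\sp(axv)$ is
monotone, and likewise $\sp(vxb)$. Thus $e$ is replaced by a monotone path with
the same ends.
\end{proof}

\begin{lemma}[Cusps under Twangs]\label{lem:cusp}
Suppose that a point $y$ has a left cusp after \tw$(abc)$. Then either
\begin{enumerate}
\item[(i)] $y$ had a left cusp before the twang, other than the twanged
occurrence; or
\item[(ii)] the twanged occurrence was a left cusp, and $y$ is strictly to the
right of $b$.
\end{enumerate}
The mirror statement holds for right cusps.
\end{lemma}
\begin{proof}
Only occurrences on the new path are affected. If the twanged occurrence was a
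left cusp, then the whole new path is strictly to the right of $b$, and we are
done. So suppose that it was not.

If $a=c$, then $b$ is to the right of $a$. The merged occurrence of $a$ is then
a left cusp only if both old occurrences were.

If $a\ne c$, we may assume that $a$ is the leftmost corner of $\triangle abc$.
An inner vertex of the convex path $\sp(abc)$ can be a left cusp only if it is
the leftmost point of that path, so none is. The old and the new neighbor of
$a$ are both to its right, so the status of $a$ is unchanged. Finally, if the
new neighbor of $c$ is to the right of $c$, then the triangle extends to the
right of $c$. In that case the old neighbor $b$ was also to the right of $c$.
So $c$ does not become a left cusp either.
\end{proof}

\begin{lemma}\label{lem:monotone}
The {\sc Cusp Reduction} algorithm produces a monotone polygonization in at
most $2k$ forward moves.
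\end{lemma}
\begin{proof}
Consider a move of the first sweep, with stretch vertex $v$. After the stretch,
every interior left cusp is strictly to the right of $v$, except for the old
occurrence of $v$ (Lemma~\ref{lem:vertical}). The first twang removes this
exception, and any left cusps that it creates are strictly to the right of $v$
(Lemma~\ref{lem:cusp}). All later twangs are at interior points
(Lemma~\ref{lem:boundary}). By Lemma~\ref{lem:cusp} and induction, all interior
left cusps therefore remain strictly to the right of $v$. So successive stretch
vertices are ordered strictly from left to right, and the first sweep makes at
most $k$ moves.

By symmetry, the second sweep makes at most $k$ moves. It begins with no
interior left cusp and twangs only interior points. By
Lemmas~\ref{lem:vertical} and~\ref{lem:cusp}, it never creates a left cusp.

At the end there is no interior cusp, so every chain is monotone. The chains
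whose ends are consecutive on the upper hull form one monotone path from the
leftmost point to the rightmost. The remaining chains form another.
\end{proof}

\section{Monotone to Canonical Polygonization}\label{sec:canonical}

It remains to pass the interior points from the upper path to the lower one.
Call a chain on the upper path an \emph{upper chain}.

\algbox{{\sc Canonical Polygonization}$(P)$ Algorithm}{
Requirement: $P$ is monotone.\\[1mm]
While some upper chain $A$ has more than one edge:\\
\hspace*{4mm}1. Let $v$ be a corner of $\hull(A)$ other than the ends of $A$.\\
\hspace*{4mm}2. Let $e$ be the edge of the lower path directly below $v$.\\
\hspace*{4mm}3. $P\leftarrow{}$\fm$(P,e,v)$.}

\begin{lemma}\label{lem:canonical}
The {\sc Canonical Polygonization} algorithm reaches $P_c$ in at most $k$
forward moves.
\end{lemma}
\begin{proof}
The chain $A$ hangs below its lid. So $v$ exists, is an interior point, and is
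a corner of the lower boundary of $\hull(A)$. Hence the edges at $v$ are not
collinear, and the downward direction is outside their convex angle. Since $P$
is monotone, $v$ sees $e$ in that direction, and the move is legal. By
Lemmas~\ref{lem:boundary}, \ref{lem:vertical} and~\ref{lem:cusp}, it creates no
interior cusp, so $P$ stays monotone.

Let $R$ be the union of the convex hulls of the upper chains. We show that each
move lowers the number of interior points in $R$. The stretch changes only the
lower path. No boundary point is twanged, so each twang has all three corners
on one chain, and the new path lies in the hull of that chain. Thus hulls of
chains only shrink under twangs, as observed in~\cite{dfor}. The first twang
removes the corner $v$ from $\hull(A)$. No other upper chain has $v$ in its
hull, since the vertical line through $v$ passes strictly between the ends of
$A$. So $v$ leaves $R$ and no point enters it.

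After at most $k$ moves, therefore, every upper chain is a single edge. The
polygon is then $P_c$.
\end{proof}

\section{Connectivity and Diameter of Polygonization Space}
\label{sec:diameter}

Two polygonizations are joined through the canonical form.

\algbox{{\sc Polygon Transformation}$(P_1,P_2)$ Algorithm}{
1. For $i=1,2$, take $P_i$ to $P_c$ by {\sc Cusp Reduction} and
{\sc Canonical Polygonization}.\\
2. Output the moves found for $P_1$, followed by the moves found for $P_2$, run
backward.}

For the lower bound we need a point set on which even a long cascade achieves
little. The familiar double circle is one. The proof allows every legal stretch
vertex, including corners of the hull.

\begin{lemma}\label{lem:lower}
Let $n\ge 8$ and $1\le k\le n/2$. There is a set of $n$ points in general
position, $k$ of them interior, with two polygonizations at distance at least
$k-1$.
\end{lemma}
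\begin{proof}
Let $h_1,\dots,h_m$ be the corners of a strictly convex polygon, where
$m=n-k\ge\max(k,4)$. Write $s_i=h_ih_{i+1}$ for its sides, with indices modulo
$m$. For $i=1,\dots,k$, put an interior point $z_i$ very close to the midpoint
of $s_i$, keeping general position. If these points are close enough, then
\begin{quote}
$(*)$\quad a triangle with corners in $S\setminus\{z_i\}$ contains $z_i$ if and
only if $h_i$ and $h_{i+1}$ are two of its corners.
\end{quote}
Call $s_i$, for $i\le k$, \emph{closed} in a polygonization if it is an edge,
and \emph{open} otherwise. In the polygonization $h_1z_1h_2z_2\cdots$ all $k$
of these sides are open. On the other hand, every point set not in convex
position has a polygonization with exactly one pocket~\cite{chuz}, and there at
most one side is open. So it suffices to show that a forward move opens at most
one side and closes at most one.

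Consider \fm$(P,e,v)$, with $e=ab$ and with $uvw$ a path of $P$. A hull corner
is never an inner vertex of a path $\sp(\cdot)$. Hence the only hull corner
that can be in double contact is $v$, and only between Steps~1 and~2.

\emph{Opening.} A closed side can disappear only by being $e$, $uv$ or $vw$. If
$v$ is interior, only $e$ can be a side. If $v$ is a hull corner, then $vx$
runs outside $P$, in a pocket whose lid is one of the two sides at $v$. This
lid is not an edge of $P$, and $e$, being on the chain of the pocket, is not a
side. In either case at most one side opens.

\emph{Closing.} Suppose that $s_i$ is open in $P$ and closed after the move. We
claim that
\begin{quote}
$(\dagger)$\quad either $v=z_i$, or one end of $s_i$ is $v$ and the other is
$a$ or $b$.
\end{quote}
If the stretch creates the edge $s_i$, then $s_i$ is $av$ or $vb$, and
$(\dagger)$ holds. Otherwise a twang replaces some path $h_iyh_{i+1}$ by $s_i$.
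Its triangle is empty, so $y=z_i$ by $(*)$. Thus $z_i$ comes into double
contact during the move. Consider the operation that first causes this.

If that operation is the stretch, then $z_i=v$, or $z_i$ lies in
$\triangle abv$ without being a corner of it. In the latter case $(*)$ gives
$h_i,h_{i+1}\in\{a,b,v\}$. Since $e\ne s_i$, we get $(\dagger)$.

Suppose instead that it is \tw$(pqr)$. By $(*)$ we have
$h_i,h_{i+1}\in\{p,q,r\}$. If $q$ is a hull corner, then this twang is Step~2,
and $pqr$ is a path of $P$. As $s_i$ is open, this path is $h_iqh_{i+1}$, which
contradicts the order of the hull corners along $P$ because $m\ge4$. If $q$ is
interior, then $pr=s_i$ and no hull corner is in double contact at this time.
Lemma~\ref{lem:empty} says that $\triangle pqr$ is empty, yet it contains
$z_i$. This proves the claim.

Finally, $(\dagger)$ holds for at most one $i$. This is clear if $v$ is
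interior. If $v=h_j$, two such indices would force $e=h_{j-1}h_{j+1}$, which is
not an edge of any polygonization when $m\ge4$.
\end{proof}

Lemmas~\ref{lem:monotone}, \ref{lem:canonical} and~\ref{lem:lower} give the
main theorem.

\begin{theorem}\label{thm:diameter}
Let $S$ be a set of $n$ points, not all collinear, $k$ of them interior. Any
two polygonizations of $S$ are joined by at most $3k$ forward moves followed by
at most $3k$ reverse moves. For $n\ge8$ and $1\le k\le n/2$, some such set in
general position has a polygonization space of diameter at least $k-1$. In
particular, the largest diameter over all sets of $n$ points is $\Theta(n)$.
\end{theorem}

\paragraph{Computational Complexity.}
By Lemma~\ref{lem:lines} with $j\le3k$, the two reductions to $P_c$ contain
$O(n^3)$ stretches and twangs in total. Each of these operations adds $O(n)$
occurrences to the wrap, and can be found and performed in time polynomial in
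the size of the wrap. So {\sc Polygon Transformation} runs in polynomial time.

\section{Open Problems}\label{sec:open}

We have not decided whether forward moves alone connect the polygonization
space. Since forward moves lead from every polygonization to $P_c$, the
question is whether they also lead from $P_c$ to every polygonization.

Our two bounds on the diameter differ by a constant factor, and the lower bound
uses many hull corners. Can the diameter be linear when the hull is a triangle?

Finally, our cubic cascade depends on postponing certain twangs. Can every
cascade be completed with $O(n^2)$ twangs if their order is chosen well?

\section*{Appendix: Twang Cascade Lower Bound}

\begin{lemma}\label{lem:long}
For every $m\ge2$ there is a set of $O(m)$ points in general position, with a
polygonization and a forward move from it whose cascade has at least
$2m^2(m-1)$ twangs.
\end{lemma}

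Here is the plan. A pinwheel is placed on a circle, and $\Theta(m)$ nearly
horizontal strands cross its disk. One stretch sets the pinwheel turning, which
lowers the left ends of the strands and raises their right ends. The strands
catch on two columns of points and form a bundle. Releasing the bundle
alternately on the left and on the right makes it pass $\Theta(m)$ times over a
third column of $m$ points. Each pass costs $\Theta(m^2)$ twangs.

Let $\delta>0$ be a sufficiently small absolute constant. Let $N$ be the least
positive integer with $N\equiv2\pmod4$ and $\theta:=2\pi/N\le\delta/m$. Then
$N=O(m)$. All limits below are taken as $\delta\to0$ and are uniform in $m$. We
attend to general position at the end.

\subsection*{The Polygon}

\paragraph{Ring and columns.}
The \emph{ring points} are $r_j=(\cos j\theta,\sin j\theta)$, with indices
modulo $N$. Write $\eta_j=\sin j\theta$. The \emph{columns} $A$, $B$, $C$
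consist of the points
\[
a_t=\bigl(-\tfrac12,\,-\eta_{2m+t}\bigr),\qquad
b_t=\bigl(0,\,-\tfrac{t\theta}{4m}\bigr),\qquad
c_t=\bigl(\tfrac12,\,\eta_{2m+t}\bigr),\qquad t=1,\dots,m .
\]
So $a_1$ is the top of $A$, and $c_1$ is the bottom of $C$.

\paragraph{Strands.}
For $|j|\le3m$, \emph{strand} $j$ is a path from its \emph{left end}
$r_{N/2-j}$ to its \emph{right end} $r_j$. Both ends have height $\eta_j$. For
$t=1,\dots,m$, strand $-(2m+t)$ has the single inner vertex $a_t$, strand $m-t$
has the single inner vertex $b_t$, and strand $2m+t$ has the single inner
vertex $c_t$. Every other strand is one edge. The strands are disjoint, and are
ordered by index from bottom to top.

\paragraph{Anchors and spokes.}
For $r$ on the unit circle, let $r^\perp$ be $r$ turned counterclockwise by
$90^\circ$, and put
\[
q(r)=r+\tfrac1{10}(r+r^\perp).
\]
These points lie on a circle about the origin, the \emph{outer circle}. The
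segments $r\,q(r)$ are pairwise disjoint: they are rotations of one segment,
along which the distance from the origin increases. Join each $r_j$ to its
\emph{outer anchor} $q_j=q(r_j)$.

The two \emph{small circles} have radius $\frac1{10}$ and centers
$o^\pm=(0,\pm\frac12)$. For $r$ on the unit circle above the strands, let
$p(r)$ be the point where the segment $ro^+$ meets the upper small circle.
Below the strands, use $o^-$ in the same way. Join each $r_j$ that is not on a
strand to its \emph{inner anchor} $p_j=p(r_j)$.

Each ring point $r$ is now the middle of a path $q\,r\,y$, which we call a
\emph{spoke}. Here $q$ is an outer anchor, and the \emph{inner neighbor} $y$ is
an inner anchor or the next vertex of a strand.

\paragraph{Closing up.}
Each small circle carries $N/2-6m-1$ inner anchors, an even number. Join them
by chords in pairs of consecutive indices. Split the outer anchors into two
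runs, with indices
\[
-3m,\dots,N/2-3m-1 \qquad\text{and}\qquad N/2-3m,\dots,N-3m-1 .
\]
Each run has odd length $N/2$. In each run, \emph{link} the first anchor to the
second, the third to the fourth, and so on, by two-edge paths just outside the
outer circle. The result is a single simple path. It starts at $q_{N/2-3m-1}$,
zigzags clockwise through the upper spokes, descends through the strands, and
zigzags counterclockwise through the lower spokes to $q_{N-3m-1}$. Close it by
a path around the outside. Extra points on this closing path give any larger
value of $n$.

\paragraph{The trigger.}
Choose $s$ near $N/4$ such that $q_s$ and $q_{s+1}$ are linked. Then
$p_{s-1}p_s$ is a chord. Let $r^*$ and $r^{**}$ trisect the arc from $r_s$ to
$r_{s+1}$, in this order. Add $r^*$ as a ring point, and add the anchors
\[
q'=q(r^*),\qquad q''=q(r^{**}),\qquad v=p(r^*).
\]
Replace the link from $q_s$ to $q_{s+1}$ by a link from $q_s$ to $q'$, the path
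$q'r^*q''$, and a link from $q''$ to $q_{s+1}$. Replace the chord $p_{s-1}p_s$
by the two chords $p_{s-1}v$ and $vp_s$. The new edge $r^*q''$ lies between the
segments $r^*q'$ and $r^{**}q''$, and $v$ lies between $p_s$ and $p_{s+1}$ on
the small circle. So we still have a simple polygon $P$, with $O(m)$ vertices.

The stretch will bring in two more spokes. We regard them as starting from the
positions $q'r^*v$ and $q''r^*v$.

\subsection*{Turning the Pinwheel}

To \emph{advance} a spoke $q\,r\,y$ is to replace it by $\sp(qry)$. The next
lemma shows that this moves its ring vertex one step counterclockwise. It also
shows, by induction, that each strand remains a monotone path between two ring
points with all inner vertices in the columns.

\begin{lemma}\label{lem:advance}
Suppose that no spoke has moved more than $20m+1$ steps. Let $q\,r\,y$ be a
spoke, and let $r'$ be the ring point that follows $r$ counterclockwise. Then
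$r'$ is interior to $\triangle qry$, and $\sp(qry)$ is the edge $qr'$ followed
by $\sp(r'ry)$. If $y$ is an inner anchor, then $\sp(r'ry)$ is the edge $r'y$.
Otherwise it is a monotone path whose inner vertices are column points.
\end{lemma}
\begin{proof}
Let $r_0$ be the starting position of $r$. If the spoke has an inner anchor,
call only that point \emph{eligible}. If it belongs to a strand, call the
column points and the other end of the strand eligible. In the limit:
\begin{itemize}
\item $r$ and $r'$ tend to $r_0$, and the direction from $r$ to $r'$ tends to
the tangent direction $r_0^\perp$;
\item $rq$ has length $\sqrt2/10$, and makes an angle of $45^\circ$ with this
direction on the outer side;
\item for eligible $z$, the segment $rz$ has length at least $2/5$, and makes
an angle between $60^\circ$ and $120^\circ$ with this direction on the inner
side.
\end{itemize}
The last item uses $|o^\pm|=\frac12$ for anchors; for strands the angle is
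$90^\circ$. Since $45^\circ+120^\circ<180^\circ$, for small $\delta$ we have
\begin{equation}\label{eq:inside}
r'\text{ is interior to }\triangle qrz\text{ for every eligible }z .
\end{equation}
In particular, $r'$ splits $\triangle qry$ into $\triangle qrr'$,
$\triangle r'ry$ and $\triangle qr'y$.

The triangle $\triangle qrr'$ meets the unit disk only in the thin cap cut off
by $rr'$. It lies within the outer circle and touches that circle only at $q$.
So it contains no point of $S$ except its corners.

The triangle $\triangle r'ry$ lies in the unit disk. If $y$ is an inner anchor,
this triangle tends to the segment $r_0y$. That segment leaves the small circle
of $y$ radially, and keeps a distance of more than $1/5$ from the columns and
from the other small circle. So the triangle contains no point of $S$ except
its corners. If the spoke belongs to a strand, the triangle tends to a part of
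the horizontal axis, so any further points in it are column points. Then $r'$
and $y$ are the horizontally extreme points of
$(S\cap\triangle r'ry)\setminus\{r\}$, and $\sp(r'ry)$ is monotone.

In both cases the vertex that follows $r'$ on $\sp(r'ry)$ is eligible. By
\eqref{eq:inside}, the edge $qr'$ followed by $\sp(r'ry)$ is therefore a convex
path. No point of $S$ other than $r$ lies in $\triangle qry$ strictly on the
side of this path that faces $r$. So the path is $\sp(qry)$.
\end{proof}

We now perform \fm$(P,e,v)$ with $e=r^*q''$. The vertex $v$ sees a point $x$ of
$e$ close to $r^*$. The segment $vx$ leaves the small disk, which contains both
edges at $v$, so the move is legal. The thin triangle $\triangle r^*xv$
contains no further point of $S$. Hence $\sp(r^*xv)=r^*v$ and
$\sp(vxq'')=\sp(vr^*q'')$, and by Lemma~\ref{lem:advance} the latter is
$v\,r_{s+1}\,q''$. The wrap thus acquires the spoke $q'r^*v$, and the spoke
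$q''r^*v$ advanced by one step. Step~2 of the move twangs $p_{s-1}vp_s$. This
triangle is inscribed in the small circle, so it is empty, and the chord
$p_{s-1}p_s$ is restored.

There are now $N+2$ spokes on $N+1$ ring points, and only $r_{s+1}$ is in
double contact. The older spoke at $r_{s+1}$ is nested in the newer one, so it
can be twanged. This advances it to the next ring point, where the older spoke
can again be twanged, and so on around the ring. Exactly one ring point is in
double contact at any time, and the spokes take turns in cyclic order. We
continue until every spoke has been twanged $20m$ times. Double contacts that
arise in the columns are left alone for now.

\subsection*{The Bundle}

Strand $j$ now has its left end at height $\eta_{j-20m}$ and its right end at
height $\eta_{j+20m}$. Measure heights in units of $m\theta$. In the limit, the
left ends have abscissa $-1$ and height in $[-23,-17]$. The right ends have
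abscissa $1$ and height in $[17,23]$. The column points have height in
$[-3,3]$.

At abscissa $-\frac12$, a segment from a left end to a right end has height at
most $\frac34(-17)+\frac14(23)=-7$. A segment from a left end to a point of $B$
or $C$ has height less than $-8$ there. These estimates and their mirror images
give:
\begin{quote}
$(\ddagger)$\quad All of $A$ lies strictly above every segment from a left end
to a right end or to a point of $B\cup C$. All of $C$ lies strictly below every
segment from a right end to a left end or to a point of $A\cup B$.
\end{quote}

A strand cannot get from one side of a column point to the other without being
twanged at that point. This is because a twang sweeps over no point of $S$, and
every point on the new path becomes a vertex. So far nothing has been twanged
in the columns. Each strand $j\ge-2m$ started above $a_1$, so it still passes
above or through $a_1$. By $(\ddagger)$ it must then have a vertex in $A$, and
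this vertex is $a_1$. Likewise each strand $j\le2m$ has the vertex $c_1$. The
remaining strands keep their original column vertices.

Thus every strand has one vertex in $A$, one in $C$, and at most one in $B$.
Call the $4m+1$ strands with $|j|\le2m$ \emph{central}. They all pass through
$a_1$ and $c_1$. In the perturbed curve the strands are still ordered by index,
and ``lowest'' and ``highest'' below refer to this order.

\subsection*{Oscillation}

The cascade continues as follows.

\algbox{{\sc Oscillate}}{
For $t=1,\dots,m-1$:\\
\hspace*{4mm}1. While $a_t$ is in double contact, twang the lowest strand at
$a_t$.\\
\hspace*{4mm}2. While two central strands share a point of $B$, twang the
lowest strand at that point.\\
\hspace*{4mm}3. While $c_t$ is in double contact, twang the highest strand at
$c_t$.\\
\hspace*{4mm}4. While two central strands share a point of $B$, twang the
highest strand at that point.}

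All triangles twanged here lie in the unit disk, close to the horizontal axis.
So they contain only column points besides their corners. We check by induction
that all these twangs are legal, and that in round $t$ the central strands
start out through $a_t$ and $c_t$.

In Step~1, the convex angle of every strand at $a_t$ opens downward, by
$(\ddagger)$. So no occurrence is nested in the lowest one, and it can be
twanged. By $(\ddagger)$ again, the new path passes through $a_{t+1}$. It may
pick up a point of $B$, and its vertex in $C$ does not change. Only the highest
strand at $a_t$ stays behind. By induction this is strand $3m+1-t$, which is
not central. So all central strands now pass through $a_{t+1}$ and $c_t$.

The segment $a_{t+1}c_t$ has height
$\frac12(\eta_{2m+t}-\eta_{2m+t+1})<-\theta/4$ at abscissa $0$, so it passes
below all of $B$. Hence in Step~2 the convex angle of a central strand at a
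point of $B$ opens downward. The same is true of every lower strand through
that point, so the lowest one can be twanged. The twang lowers that strand at
abscissa $0$ and keeps its vertices in $A$ and $C$. Step~2 therefore ends. At
that time at most $m$ central strands meet $B$, and all the others pass below
$B$.

Steps~3 and~4 are symmetric. After Step~3 the central strands pass through
$a_{t+1}$ and $c_{t+1}$. The segment between these points contains the origin,
which is above all of $B$. So after Step~4 at most $m$ central strands meet
$B$, and all the others pass above $B$.

In each round, therefore, at least $(4m+1)-2m>2m$ strands go from below $B$ to
above $B$. Each of them is twanged at all $m$ points of $B$. This gives at
least $2m^2(m-1)$ twangs, after which the cascade may be finished in any order.

\subsection*{General Position}

The argument uses the positions of the points only through strict inequalities,
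and through the fact that they lie on the stated circles and vertical lines. So
we may first slide the points slightly along these curves, and move the link
and closing vertices slightly, until the only collinear triples are those
within one column.

Now fix the resulting sequence of operations, up to the end of
{\sc Oscillate}. No edge and no base of a twanged triangle in this sequence
lies along a column. Hence the legality and the outcome of every operation are
determined by the orientations of noncollinear triples. They survive a final
small perturbation of the columns into general position. This proves
Lemma~\ref{lem:long}.\qed

\end{document}
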